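\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\actdim}{actdim}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hg}{\mathcal{H}_g}

\begin{document}
\title[Action dimension of handlebody groups]
{On the action dimension of handlebody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the action dimension of the genus $g$ handlebody group is
asymptotic to $6g$, and that it equals $6g-7$ for $2\le g\le 9$ and for
infinitely many other $g$.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be an orientable handlebody of genus $g\ge 2$.
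The {\em handlebody group} $\Hg$ consists of the orientation-preserving mapping classes
of $\partial V$ that extend over $V$.
The {\em action dimension} $\actdim\Gamma$ of a group $\Gamma$ is
the least dimension of a manifold $W$ with the following properties.
\begin{itemize}
\item $W$ is contractible and has no boundary.
\item $\Gamma$ acts properly discontinuously on $W$.
\end{itemize}
Throughout, actions are assumed to be locally linear.
This includes all smooth actions, and it is no restriction if $\Gamma$ is torsion-free.

Action dimension was introduced by Bestvina, Kapovich and Kleiner,
who bounded it from below by a coarse version of van Kampen's obstruction \cite{BKK}.
For a lattice in a semisimple Lie group it is the dimension of the symmetric space \cite{BF},
and for a mapping class group it is the dimension of Teichm\"uller space \cite{Despotovic}.
Right-angled Artin groups are treated in \cite{ADOS}.
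The handlebody group has infinite index in the mapping class group of $\partial V$,
but the same virtual cohomological dimension $4g-5$ \cite{Hirose}.
Its action on Teichm\"uller space gives $\actdim\Hg\le 6g-6$,
and the results of \cite{BKK}, applied to the stabilizer of $g$ disks cutting $V$ into a ball,
give $\actdim\Hg\ge 5g-6$.
We know of no better bounds in the literature.

In this paper, we determine $\actdim\Hg$ asymptotically, and exactly in infinitely many genera.

\begin{theorem}\label{main}
Let $g\ge 2$, and write $g-1=2^aq$ with $q$ odd. Then
$$\max\left\{6g-8\sqrt g,\ \ 6g-6-\left\lceil\frac{q+1}{8}\right\rceil\right\}
\le\actdim\Hg\le 6g-7.$$
In particular, $\actdim\Hg=6g-7$ whenever $q\le 7$.
\end{theorem}

For $q\ge 9$ we do not obtain the exact value.
The lower bound comes from a chain of finite $2$-subgroups of $\Hg$.
Their fixed sets in $W$ are nested acyclic manifolds,
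and we estimate each codimension by a sphere made of twists along disks.
The point is that a different disk system can be used at each step.
Smith theory has been used before to bound the dimension of acyclic manifolds
with group actions, for example in \cite{BV}.

\section{Codimension of the fixed set of an involution}

Here we give a criterion for a fixed set to have large codimension.
It is a variation on the argument of \cite{BKK},
which concerns the involution exchanging the factors of $W\times W$.

Homology is taken with $\Z/2$ coefficients, and
{\em acyclic} means having the homology of a point.
By Smith theory, the fixed set of a finite $2$-group acting locally linearly
on an acyclic manifold is an acyclic manifold \cite[Chapters III and IV]{Bredon}.

Let $K$ be a polyhedron or a manifold with a free involution $z\mapsto -z$,
and let $w$ be the first Stiefel--Whitney class of the double cover $K\to K/\pm$.
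The {\em height} $\hgt K$ is the least $n\ge 0$ such that $w^n=0$.
For example, $\hgt S^{n-1}=n$.
Height is subadditive for covers by invariant open sets.
If there is an equivariant augmentation-preserving chain map from $K$ to $K'$,
then $\hgt K\le\hgt K'$, because the powers of $w$ are induced by
any such chain map to $S^\infty$.

\begin{lemma}\label{criterion}
Let $\Gamma$ act properly discontinuously on an acyclic manifold $F$.
Let $\tau$ be a homeomorphism of $F$ with $\tau^2=\mathrm{id}$
whose fixed set $F^\tau$ is an acyclic manifold,
and let $\theta$ be an automorphism of $\Gamma$ with
$\tau\gamma=\theta(\gamma)\tau$ for all $\gamma\in\Gamma$.
Let $K$ be a compact polyhedron with a free involution, and let $\Sigma\subset\Gamma$ be finite.
Suppose that for every finite $\Phi\subset\Gamma$ there are
an invariant triangulation of $K$ and a map $\ell$ from its vertices to $\Gamma$ such that
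\begin{enumerate}
\item $\ell(-v)=\theta(\ell(v))$ for all $v$,
\item $\ell(u)^{-1}\ell(v)\in\Sigma$ if $u$ and $v$ are adjacent,
\item $\ell(v)^{-1}\ell(-v)\notin\Phi$ for all $v$.
\end{enumerate}
Then $\dim F-\dim F^\tau\ge\hgt K$.
\end{lemma}

\begin{proof}
We may assume $1\in\Sigma$.
The homology of a compact subset of $F$ has finitely generated image
in that of a compact neighborhood.
Since $F$ is acyclic, we can therefore choose nonempty $\tau$-invariant compact sets
$B_0\subset B_1\subset\cdots$ such that $\Sigma B_i\subset B_{i+1}$ and
every reduced cycle in $\Sigma B_i$ bounds in $B_{i+1}$.
Put $B=B_{\dim K}$ and $\Phi=\{\gamma : \gamma B\cap B\ne\emptyset\}$,
and take the corresponding triangulation and $\ell$.

We define an equivariant chain map $f$ from $K$ to $F$ so that
each $i$-simplex $\sigma$ has a vertex $v$ with $f(\sigma)$ supported in $\ell(v)B_i$.
It suffices to treat one simplex in each pair $\pm\sigma$,
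since by $(1)$ we can put $f(-\sigma)=\tau f(\sigma)$.
Send a vertex $v$ to a point of $\ell(v)B_0$.
If $\sigma$ is an $(i+1)$-simplex with a vertex $v$,
then $f(\partial\sigma)$ lies in $\ell(v)\Sigma B_i$ by $(2)$,
so it bounds a chain $f(\sigma)$ in $\ell(v)B_{i+1}$.

A fixed point of $\tau$ in $\ell(v)B$ would also lie in $\ell(-v)B$, contrary to $(3)$.
Hence $f$ takes values in $Y=F-F^\tau$, and $\hgt K\le\hgt Y$.
Let $c=\dim F-\dim F^\tau$.
Duality gives $H_i(F,Y)\cong H_{i-c}(F^\tau)$, so $H^i(Y)=0$ for $i\ge c$.
By the Gysin sequence, multiplication by $w$ is injective on $H^i(Y/\tau)$ for $i\ge c$.
As $Y/\tau$ is finite dimensional, $w^c=0$.
\end{proof}

\section{Construction of spheres of disk twists}

Let $G$ be a finite connected graph with vertices of degree at most $3$.
A {\em leaf} is a vertex of degree $1$, and
a {\em circuit} is a cycle or a path joining two distinct leaves.
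Thicken $G$ to a compact oriented surface $R$ containing $G$ in its interior.
Mark all the leaves, and possibly some vertices of degree $2$.
Then $V(G)=R\times I$ is a handlebody with a marked vertical arc over each marked point,
and we regard the endpoints of these arcs as punctures of $\partial V(G)$.
Each edge $e$ is crossed by a proper arc $\alpha_e$ of $R$,
and we put $c_e=\partial(\alpha_e\times I)$.
These curves cut $\partial V(G)$ into pairs of pants, twice punctured disks,
and annuli with zero or two punctures.
Let $E$ be the set of edges with no endpoint of degree $2$.
The curves $c_e$, $e\in E$, are essential and pairwise non-isotopic.

Call $y\in[0,\infty)^E$ {\em admissible} if its support contains no circuit,
and put $y_e=0$ for $e\notin E$.
We associate a weighted arc system with $y$,
in the manner of Dehn--Thurston coordinates \cite{PH}.
A vertex of degree $3$ lies in a hexagon of $R$
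with sides $\alpha_1,\alpha_2,\alpha_3$ and three sides in $\partial R$.
Writing $t^+=\max\{t,0\}$, we draw in it the following disjoint bands, where $\{i,j,k\}=\{1,2,3\}$.
\begin{itemize}
\item A band of width $\min\{y_i,\,y_j,\,\frac12(y_i+y_j-y_k)^+\}$ from $\alpha_i$ to $\alpha_j$.
\item A band of width $(y_i-y_j-y_k)^+$ from $\alpha_i$ to the opposite side.
\end{itemize}
At a leaf with edge $e$, we draw a band of width $y_e/2$
that goes from $\alpha_e$ around the marked point and back to $\alpha_e$.
The total width on each side of $\alpha_e$ is $y_e$, so the bands fit together.

A strand of these bands turns back only at a leaf.
Since $y$ is admissible, it crosses each $\alpha_e$ at most twice,
and so it is an arc $\alpha$ with endpoints on $\partial R$.
The curve $\partial(\alpha\times I)$ bounds a disk missing the marked arcs.
Let $\lambda(y)$ be the multicurve formed by these curves, weighted by width.
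Only finitely many isotopy classes of curves occur as $y$ varies.
Let $L$ consist of these together with the $c_e$, $e\in E$.
For admissible $y$, and $s\in\R^E$ with $y_es_e=0$ for all $e$, define
$$x(y,s)=\lambda(y)+\sum_{e\in E}s_ec_e\in\R^L.$$
The support of $x(y,s)$ consists of disjoint curves.

\begin{claim}
The curves of $L$ are essential, and $x$ is continuous and injective.
\end{claim}

\begin{proof}
The strands following a given sequence of bands are parametrized by
an intersection of finitely many intervals whose endpoints depend continuously on $y$.
This gives continuity.
A curve of $\lambda(y)$ meets each pair of pants and each twice punctured disk
in essential arcs, so it is in minimal position with every $c_e$.
Hence it is essential, it is not one of the $c_e$, and $i(\lambda(y),c_e)=2y_e$.
Thus $x(y,s)$ determines both $y$ and $s$.
\end{proof}

To parametrize spheres, we use the map $\rho:\R^2\to[0,\infty)\times\R$ given by
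$$\rho(u,t)=\bigl((u-|t|)^+,\ \operatorname{sgn}(t)\,(|t|-u^+)^+\bigr).$$
It is continuous, and its two coordinates have product zero.
If $u\le 0$, then $\rho(u,t)=(0,t)$.
It follows that $\rho(z)\ne\rho(-z)$ for $z\ne 0$,
and that at most one of $\rho(z)$ and $\rho(-z)$ has positive first coordinate.
We take $S^{n-1}$ to be the boundary of the cube $[-1,1]^n$.

Next we bring in a finite group.
Let $X\to\overline X$ be a regular branched cover of
compact connected oriented surfaces with boundary,
whose deck group $P$ is an abelian $2$-group.
Assume that $\overline X$ is not a disk and that $\chi(X)=1-g$, and identify $V$ with $X\times I$.
For $Q\le P$, the quotient $V/Q$ is a handlebody of some genus $h\ge 1$
with some number $k$ of branch arcs, which we mark.
We say that it has {\em type} $(h,k)$. Since $g\ge 2$, we have $h+k\ge 2$.
The quotient is a boundary connected sum of $h$ solid tori and
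$k$ balls each containing one unknotted arc.
So it is homeomorphic to $V(G)$ for every {\em graph of type} $(h,k)$,
by which we mean a graph as above with first Betti number $h$, with $k$ leaves,
and with no vertex of degree $2$.
Such a graph has $3h-3+2k$ edges.

Suppose that $V/Q$ is identified with $V(G)$, where vertices of degree $2$ are allowed.
For $c\in L$, let $\widetilde T_c$ be the product of the Dehn twists about
the components of the preimage of $c$.
It is a lift of the twist $T_c$, and it lies in the centralizer $Z(Q)$ of $Q$ in $\Hg$.
By Koberda's theorem \cite{Koberda}, for all large $N$ the powers $T_c^N$, $c\in L$,
are the standard generators of a right-angled Artin subgroup of
the mapping class group of the punctured surface $\partial V(G)$.
Fix such an $N$, and let $\Lambda$ be the group generated by the $\widetilde T_c^N$.
By the Birman--Hilden theorem \cite{BH}, \cite{MH},
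a mapping class of $\partial V(G)$ that has a lift isotopic to the identity is trivial.
Hence there is a homomorphism $\pi:\Lambda\to\Z^L$ with $\pi(\widetilde T_c^N)=c$.
If $b\in\Z^L$ is supported on disjoint curves, put
$$T(b)=\prod_{c\in L}\widetilde T_c^{\,Nb_c},\qquad\text{so that }\pi(T(b))=b.$$
Signed multicurves play here the role of the octahedralization in \cite{ADOS}.
We write $[\,\cdot\,]:\R^L\to\Z^L$ for rounding each coordinate toward zero.

\begin{lemma}\label{labels}
Let $K$ be a compact polyhedron with a free involution, and let $x:K\to\R^L$ be continuous.
Suppose that $x(z)$ is supported on disjoint curves and $x(z)\ne x(-z)$ for all $z$.
Then there is a finite $\Sigma\subset\Lambda$ such that, given a finite set $\Phi$,
the map $\ell(v)=T([Mx(v)])$ satisfies $(2)$ and $(3)$ of Lemma \ref{criterion}
for all large $M$ and all triangulations that are fine enough in terms of $M$.
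\end{lemma}

\begin{proof}
We have $\pi(\ell(v)^{-1}\ell(-v))=[Mx(-v)]-[Mx(v)]$,
which tends to infinity with $M$, uniformly in $v$. This gives $(3)$.
For adjacent vertices $u$ and $v$ of a fine triangulation,
$b=[Mx(u)]$ and $b'=[Mx(v)]$ differ by at most $1$ in each coordinate.
Let $b''_c$ be whichever of $b_c$ and $b'_c$ is closer to zero.
The support of $b''$ lies in those of $b$ and $b'$, so
$$T(b)^{-1}T(b')=T(b-b'')^{-1}T(b'-b'').$$
The vectors on the right have entries in $\{-1,0,1\}$, which gives $(2)$.
\end{proof}

From now on, let $\Hg$ act properly discontinuously on a contractible manifold $W$.
For $Q\le P$, the fixed set $W^Q$ is an acyclic manifold on which
$Z(Q)$ acts properly discontinuously.
Let $\delta(G)$ be the least number of colors needed to color the circuits of $G$
so that any two circuits of the same color share an edge.
The use of such colorings goes back to Sarkaria \cite{Sarkaria}.

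\begin{proposition}\label{fixed}
If $V/Q$ and $G$ have type $(h,k)$, then
$$\dim W^Q\ge 6h-6+4k-\delta(G).$$
\end{proposition}

\begin{proof}
Identify $V/Q$ with $V(G)$.
For $z=(z_e)\in S^{2|E|-1}\subset(\R^2)^E$, put $(y_e(z),s_e(z))=\rho(z_e)$.
Let $K$ be the subpolyhedron where $y(z)$ and $y(-z)$ are both admissible.
Let $U_i$ be the open set where the support of $y(z)$ contains a circuit of the $i$-th color.
The supports of $y(z)$ and $y(-z)$ are disjoint, so $U_i$ is disjoint from $-U_i$,
and $U_i\cup-U_i$ has height at most $1$.
These $\delta(G)$ sets and an invariant regular neighborhood of $K$ cover the sphere.
Therefore $\hgt K\ge 2|E|-\delta(G)$.

By the claim, $z\mapsto x(y(z),s(z))$ satisfies the hypotheses of Lemma \ref{labels} on $K$.
Let $\ell$ be as in that lemma.
Apply Lemma \ref{criterion} to $F=W^Q\times W^Q$ and $\Gamma=\Lambda\times\Lambda$,
with $\tau$ and $\theta$ exchanging the factors and with the labels $(\ell(v),\ell(-v))$.
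The fixed set is the diagonal, whose codimension is $\dim W^Q$.
\end{proof}

In the next estimate, a suitable choice of graph makes coloring unnecessary.

\begin{proposition}\label{step}
If $V/Q$ has type $(h,k)$ and $Q'$ has index $2$ in $Q$, then
$$\dim W^{Q'}-\dim W^Q\ge 6h-6+2k.$$
\end{proposition}

\begin{proof}
Take a tree with $h+k$ leaves whose other vertices have degree $3$,
and attach loops at $h$ of the leaves.
Call the result $G_{h,k}$, and identify $V/Q$ with $V(G_{h,k})$.
The branched double cover $V/Q'\to V/Q$ is determined by
a nonzero class $\omega$ in the first cohomology of the complement of the marked arcs.
Suppose that $\omega$ vanishes on one of the $h$ loops.
Then it is nonzero on another loop or on a meridian of a marked arc.
Sliding a foot of the first handle along this loop or meridian
changes the value of $\omega$ on the first loop, and on no other loop.
So we may choose the identification so that $\omega$ is nonzero on all $h$ loops.

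Now $V/Q'=V(G')$, where $G'$ is a double cover of $G_{h,k}$,
possibly branched at some leaves.
An element $\tau\in Q-Q'$ induces its deck transformation.
Let $E_0$ be the set of the $3h-3+k$ edges of $G_{h,k}$ that do not end at a leaf.
Each $e\in E_0$ has two lifts $e'$ and $\tau e'$.
For $z\in S^{2|E_0|-1}$, define weights $y(z)$ and $s(z)$ on $G'$ by
$$(y_{e'},s_{e'})=\rho(z_e),\qquad (y_{\tau e'},s_{\tau e'})=\rho(-z_e),$$
and by zero on all other edges.

The support of $y(z)$ meets no leaf, and contains at most one lift of each edge.
A cycle in it would project to a closed path in $G_{h,k}$ with no repeated edge,
hence to a single loop.
But no loop lifts to a closed path.
Thus $y(z)$ is admissible for every $z$.

The map $x(z)=x(y(z),s(z))$ is therefore defined on the whole sphere.
It satisfies $x(-z)=\tau x(z)$, and $x(-z)\ne x(z)$ by the claim.
Take the labels $\ell$ of Lemma \ref{labels} for $V/Q'=V(G')$.
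Since $\tau T(b)\tau^{-1}=T(\tau b)$, we have $\ell(-v)=\tau\ell(v)\tau^{-1}$.
The element $\tau$ acts on $W^{Q'}$ with square the identity and with fixed set $W^Q$.
Lemma \ref{criterion}, with $\Gamma=Z(Q')$ and $\theta$ conjugation by $\tau$,
shows that the codimension is at least $2|E_0|$.
\end{proof}

\section{Construction of finite group actions}

We prove the two lower bounds of Theorem \ref{main} by two choices of $X\to\overline X$.
The first requires graphs with few disjoint cycles.

\begin{claim}
If $h\ge 1$, $k\le 1$ and $h+k\ge 2$,
there is a graph $G$ of type $(h,k)$ with $\delta(G)\le\lceil h/4\rceil$.
\end{claim}

\begin{proof}
The circle, the theta graph, $K_4$ and $K_{3,3}$ have first Betti numbers $1$, $2$, $3$ and $4$,
and in each of them any two cycles share an edge.
A {\em block} is one of these with a pendant edge attached at an interior point of an edge.
If $k=1$ start with a block, and if $k=0$ start with the theta graph, $K_4$ or $K_{3,3}$,
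in either case of first Betti number $\min\{h,4\}$.
Then attach $\lceil h/4\rceil-1$ blocks, each by its leaf to the midpoint of an existing edge,
so that the first Betti number becomes $h$.
Every circuit is a cycle in one of the $\lceil h/4\rceil$ pieces,
and we color it by that piece.
\end{proof}

Case $1$. The bound $6g-6-\lceil(q+1)/8\rceil$.

Let $\overline X$ have first Betti number $h=(q+1)/2$ and one branch point,
and let $P=\Z/2^a\times\Z/2$.
The fundamental group of the complement of the branch point is
free on $h$ loops and a meridian.
Send each loop to $(1,0)$ and the meridian to $(0,1)$.
The associated cover has $\chi(X)=2^{a+1}(\frac12-h)=1-g$.

For $0\le j\le a$, let $P_j$ be the subgroup of order $2^j$ of the first factor.
It acts freely, so $V/P_j$ has type $(1+(g-1)/2^j,\,0)$.
Apply Proposition \ref{step} along the chain $P_0<P_1<\cdots<P_a<P$,
and Proposition \ref{fixed} to $V/P$, which has type $(h,1)$.
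With the graph of the claim we obtain
\begin{align*}
\dim W&\ge\sum_{j=1}^a\frac{6(g-1)}{2^j}+(6h-4)+\left(6h-2-\left\lceil\frac h4\right\rceil\right)\\
&=6g-6-\left\lceil\frac{q+1}{8}\right\rceil .
\end{align*}

Case $2$. The bound $6g-8\sqrt g$.

By Case $1$ we may assume $g\ge 10$.
Choose $n=2^r$ with $6n^2\le g<24n^2$, and put $m=\lceil(g-1)/n\rceil$.
Write the binary expansion of $mn-(g-1)$ as $\sum_{i=1}^k n/n_i$,
where the $n_i$ are distinct powers of $2$ with $2\le n_i\le n$.
Then $k\le r\le m$, so $h=m+1-k$ is positive.
Let $\overline X$ have first Betti number $h$ and $k$ branch points, and let $P=\Z/n$.
Send each of the $h$ loops to $1$ and the $i$-th meridian to $n/n_i$. Then
$$\chi(X)=n\Bigl(1-h-\sum_{i=1}^k(1-1/n_i)\Bigr)=1-g.$$

Let $P_j\le P$ have order $2^j$, and let $(h_j,k_j)$ be the type of $V/P_j$.
For $j\ge 1$ we have $k_j=\sum_i n/\max\{n_i,2^j\}$, and hence
$$\sum_{j=1}^rk_j\le\sum_{i,j=1}^r2^{r-\max\{i,j\}}=3n-2r-3.$$
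The Riemann--Hurwitz formula gives $h_j-1\ge(g-1)/2^j-k_j$.
So by Proposition \ref{step},
$$\dim W^{P_{j-1}}-\dim W^{P_j}\ge\frac{6(g-1)}{2^j}-4k_j.$$
Every circuit of $G_{h,k}$ contains a loop or an edge ending at a leaf,
so $\delta(G_{h,k})\le h+k$. By Proposition \ref{fixed},
$$\dim W^P\ge 5h-6+3k=5m-2k-1\ge\frac{5(g-1)}{n}-2r-1.$$
Adding these inequalities, we get
$$\dim W\ge 6g+6r+5-\frac{g-1}{n}-12n\ge 6g-\frac gn-12n.$$
The convex function $g/n+12n$ equals $3\sqrt{6g}$ at both ends of
the range $\sqrt{g/24}\le n\le\sqrt{g/6}$.
Since $3\sqrt6<8$, the bound follows.

\section{Construction of a manifold of dimension $6g-7$}

Let $\mathcal T$ be the Teichm\"uller space of $\partial V$,
and let $l_c$ denote the hyperbolic length of a curve $c$.
Fix $\epsilon>0$ small, so that in particular
closed geodesics of length at most $\epsilon$ are disjoint.
A multicurve is a {\em simple system} if it bounds disks that cut $V$ into balls.
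For $p\in\mathcal T$, let $\mu(p)$ be the minimum, over all simple systems,
of the length of the longest curve in the system.
This is a continuous $\Hg$-invariant function.
A curve disjoint from a simple system bounds a disk in $V$.
So $U=\{\mu<\epsilon\}$ is the set of points at which
the curves of length less than $\epsilon$ form a simple system.
This set is contractible by a theorem of Hainaut and Petersen \cite{HP};
see also \cite{PW} and \cite[Section 1.3]{AHHW}.

There is a smooth vector field $\eta$ on $\mathcal T$,
invariant under the mapping class group,
such that $\eta(\log l_c)=-1$ wherever $l_c\le\epsilon$.
Indeed, such fields exist locally in Fenchel--Nielsen coordinates,
and the condition is preserved by averaging and by partitions of unity.
In a bounded time a flow line stays in a thick part of $\mathcal T$,
which is cocompact by Mumford's theorem.
Hence the flow $\phi_t$ of $\eta$ is complete.

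For $t\ge 0$, the map $\phi_t$ multiplies each length that is at most $\epsilon$ by $e^{-t}$,
and keeps every other length above $e^{-t}\epsilon$.
Thus $\mu(\phi_tp)=e^{-t}\mu(p)$ for $p\in U$ and $t\ge 0$.
Following backward a simple system that realizes $\mu(p)$,
we see that $\phi_tp\in U$ as long as $e^{-t}\mu(p)<\epsilon$,
and then the same formula holds.
Therefore
$$\mu^{-1}(\epsilon/2)\times(-\log 2,\infty)\to U,\qquad(p,t)\mapsto\phi_tp$$
is a homeomorphism.
It follows that $W=\mu^{-1}(\epsilon/2)$ is contractible.
It is the space of flow lines in $U$,
so small disks transverse to $\eta$ make it a smooth manifold of dimension $6g-7$.
The group $\Hg$ acts on $W$ smoothly and properly discontinuously.
This completes the proof of Theorem \ref{main}.

When $Q$ is trivial, the proof of Proposition \ref{fixed} uses only the action of $\Lambda$,
and $N$ can be chosen so that $\Lambda$ lies in a given subgroup $\Gamma\le\Hg$ of finite index.
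By the claim in Section $4$, every such subgroup satisfies
$$6g-6-\lceil g/4\rceil\le\actdim\Gamma\le 6g-7.$$
Our stronger bounds for $\Hg$ itself depend on torsion,
and the first genus that they leave undecided is $10$.

\begin{question}
Is $\actdim\Hg=6g-7$ for every $g\ge 2$?
\end{question}

\end{document}
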